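# Cisinski model structures and the Joyal model structure, constructively

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved, without choice or excluded middle, that simplicial sets carry the Kan–Quillen model structure. We prove constructively that his cofibrations belong to a least model structure inverting any prescribed family of maps. We also prove a version for presheaves on an arbitrary small category. These model structures are left proper, and we give conditions under which they are cartesian and right proper. In particular, the Joyal model structure exists in CZF. The proof replaces the classical cardinality argument by a cofree coalgebra, computed as the limit of a countable tower.

## 1. Introduction

### Previous results

Henry [H1] constructed a proper cartesian model structure on simplicial sets whose fibrations are the Kan fibrations. His proof works in constructive set theory CZF and in elementary toposes with a natural numbers object. Gambino, Sattler and Szumiło gave two further proofs [GSS]. The four authors then obtained the corresponding *effective model structure* on simplicial objects in any countably lextensive category [GHSS]. Related methods apply to certain right proper model structures arising in type theory [Sa].

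Classically, Cisinski [Ci] proved much more: every set of maps in a presheaf category generates a model structure whose cofibrations are the monomorphisms. Henry raised the question of making this approach constructive, and judged it unlikely that its set-theoretic step could be made so [H1, Remarks 1.4 and 1.5].

He did construct *weak* model structures in considerable generality, including one for marked quasi-categories [H2]. These only require factorizations of maps from cofibrant to fibrant objects. In [H3], the saturation step that leads to Cisinski's theorem and to Bousfield localization remains non-constructive. The introduction of [H2] describes an analogue of [H1] for the Joyal model structure as "out of reach at the moment".

### Conventions

We work in CZF, with no form of choice. The axiom (W) says that W-types exist, that is, that the well-founded trees over any family of sets form a set. It follows from the regular extension axiom and holds in IZF and ZF.

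As in [H1, GSS], existence statements are read as constructions. A lifting property means a function that solves lifting problems, given by a formula when the problems form a proper class. Thus a quasi-category comes with fillers for inner horns. Forgetting such witnesses gives model structures in the ordinary sense.

Let $\widehat{\mathcal A}$ be the category of presheaves on a small category $\mathcal A$. We identify objects $a$ of $\mathcal A$ with representables. Elements of the sets $X(a)$ are called *cells*, and maps of $\mathcal A$ act on the right. A monomorphism $X\to Z$ is *decidable* if one can decide whether a cell of $Z$ lies in $X$. We treat two settings together.

- **(EZ)** $\mathcal A$ is an Eilenberg–Zilber category in the sense of §2, such as $\Delta$ or $\Delta\times\Delta$. A *cofibration* is a decidable monomorphism $X\to Z$ such that degeneracy is decidable for the cells outside $X$. For $\Delta$ these are Henry's cofibrations.
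- **(Dec)** $\mathcal A$ is any small category. A *cofibration* is any decidable monomorphism.

With excluded middle, both classes consist of all monomorphisms.

### New results

**Theorem A (CZF + W).** *In either setting, let $S$ and $T$ be set-indexed families of maps in $\widehat{\mathcal A}$. There is a Quillen model structure on $\widehat{\mathcal A}$, with the given cofibrations and with functorial factorizations, that has the following properties.*

1. *Its weak equivalences include the members of $S$ and all maps $Z\times t$ with $t\in T$. Among model structures with these cofibrations and this property, it has the smallest class of weak equivalences.*
2. *Its fibrant objects, and the fibrations between them, are characterized by lifting against the explicit elementary maps of §3.*
3. *It is left proper.*
4. *If $S$ is empty, it is cartesian.*
5. *If $S$ is empty and every $t\in T$ has terminal codomain, it is right proper.*

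Henry's proper cartesian model structure is the case $\mathcal A=\Delta$, $S=\emptyset$, $T=\{\Delta^1\to\Delta^0\}$ of setting (EZ); see §7. Varying $S$ gives its left Bousfield localization at any set of maps. Setting (Dec) gives a constructive form of Cisinski's existence theorem for every small category. In particular, that theorem holds in ZF.

Let $J$ be the nerve of the free isomorphism $0\cong1$.

**Theorem B (CZF alone).** *There is a left proper cartesian model structure on simplicial sets, with Henry's cofibrations, whose fibrant objects are the quasi-categories. The fibrations between quasi-categories are the inner fibrations with the right lifting property against $\{0\}\to J$.*

*More generally, let $T$ be a family of cofibrations between finitely generated cofibrant simplicial sets that includes the inner horn inclusions. Then Theorem A for $(\emptyset,T)$ holds without (W). An object $K$ is fibrant exactly when $K^B\to K^A$ is a trivial fibration for every $A\to B$ in $T$.*

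Both theorems also hold in every elementary topos with a natural numbers object (§8). They yield a quasi-categorical counterpart of the effective model structure, under the extra hypothesis of countable limits.

**Corollary C (classical metatheory).** *Let $\mathcal E$ be a countably lextensive category with countable limits, such as topological spaces or a Grothendieck topos. Then $s\mathcal E$ has a left proper model structure with the cofibrations and trivial fibrations of [GHSS]. An object $K$ is fibrant exactly when $K_n\to K(\Lambda^n_k)$ is a split epimorphism for all $0<k<n$.*

As in [GHSS], $s\mathcal E$ need not have all finite colimits, but pushouts along cofibrations exist.

We do not claim that the trivial cofibrations in these theorems are generated by a set. The proof does without such a set. We construct a fibrant replacement that preserves limits of towers (§3). It lets us express "$X\to Z$ is a trivial cofibration" as a coalgebra structure on $Z$ for a functor that also preserves such limits. The cofree coalgebra is the required factorization (§5). Cofree coalgebras also underlie left-induced factorization systems [BG, GKR], where their existence comes from the classical theory of accessible categories.

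## 2. Cofibrations

Write $i\mathbin\square j$ for the pushout-product and $i\pitchfork p$ for the pullback-exponential. A *trivial fibration* is a map with the right lifting property against cofibrations. A *core cofibration* is a cofibration between cofibrant objects.

Call a functor **continuous** if it preserves limits of towers $\cdots\to Z_1\to Z_0$. Coproducts of sets commute with these limits, since a compatible sequence stays in the summand of its first term. Hence continuous functors into sets or presheaves are closed under coproducts as well as limits. Constant functors and right adjoints are continuous.

**Lemma 2.1.** *Let $(u_j:A_j\to B_j)$ be a family of decidable monomorphisms with finitely generated domains. Maps $f:X\to Y$ have a functorial factorization $X\to E(f)\to Y$ with $E$ continuous. The first map is an $\omega$-composite of pushouts of coproducts of the $u_j$, and the second has the right lifting property against the $u_j$.*

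*Proof.* Use Quillen's small object argument. Put $E_0=X$, and form $E_{k+1}$ by attaching $B_j$ along every square from $u_j$ to $p_k:E_k\to Y$. Naturally in $f$,
$$E_{k+1}(a)=E_k(a)\sqcup\coprod_j \operatorname{Sq}(u_j,p_k)\times\bigl(B_j(a)\setminus A_j(a)\bigr).\tag{1}$$
The union $E(f)(a)$ is the coproduct of $X(a)$ and all the added summands. By induction each summand is continuous in $f$, so $E$ is continuous.

Each cell appears at a definite stage. A map $A_j\to E(f)$ factors through the largest stage of the images of the generators, and the next stage supplies a filler. ∎

An *Eilenberg–Zilber category* here means a Reedy category $(\mathcal A,\mathcal A_+,\mathcal A_-)$ with degrees in $\mathbb N$ such that:

- every map in $\mathcal A_-$ has a section, and parallel maps in $\mathcal A_-$ with the same sections are equal;
- for each $a$, the maps in $\mathcal A_-$ out of $a$ and the maps in $\mathcal A_+$ into $a$ form finite sets.

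Finite means in bijection with some $\{1,\dots,n\}$. A cell is *degenerate* if it has the form $y\sigma$, where $\sigma\in\mathcal A_-$ lowers degree.

**Proposition 2.2.** *In both settings:*

- **(C1)** *Cofibrations and trivial fibrations form a weak factorization system, with a functorial factorization $X\to E(f)\to Y$ for which $E$ is continuous.*
- **(C2)** *Cofibrant objects are closed under finite products and subobjects. A decidable monomorphism with cofibrant codomain is a core cofibration.*
- **(C3)** *Trivial fibrations are detected by lifting against core cofibrations. Pushout-products of cofibrations are cofibrations.*

*Proof.* In setting (Dec), (C2) and (C3) are immediate. For (C1), use the partial map classifier, as in [GS]. Let $\Omega(a)$ be the set of decidable sieves on $a$, and put
$$E(f)(a)=\coprod_{N\in\Omega(a)}\operatorname{Sq}(N\subseteq a,\ f).$$
This is continuous in $f$. The summand where $N$ is maximal is $X(a)$, so $X\to E(f)$ is decidable.

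Consider a square from a decidable inclusion $U\subseteq V$ to $E(f)\to Y$. Let $U'\subseteq U$ be the preimage of $X$, which is decidable in $V$. Send $v\in V(a)$ to the sieve $\{\alpha:v\alpha\in U'\}$, together with its evident square to $f$. This is a filler. Decidable monomorphisms are closed under retracts, so (C1) follows.

Now take setting (EZ). Maps $\sigma\in\mathcal A_-$ split, so $y\sigma$ lies in a subobject exactly when $y$ does. Thus degeneracy in a subobject agrees with degeneracy in the ambient presheaf.

Let $X\to Z$ be a cofibration. By induction on degree, every cell outside $X$ has the form $y\sigma$ with $y$ nondegenerate and $\sigma\in\mathcal A_-$. This expression is unique. Indeed, suppose $y\sigma=y'\sigma'$ and let $\delta$ be a section of $\sigma$. Then $y=y'\sigma'\delta$, so $\sigma'\delta\in\mathcal A_+$. By symmetry, $y$ and $y'$ have the same degree. Hence $\sigma'\delta$ is an identity, $y=y'$, and $\sigma,\sigma'$ have the same sections.

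In a cofibrant presheaf, a cell with normal form $y\sigma$ lies in the image of the action of $\tau\in\mathcal A_-$ exactly when $\sigma=\rho\tau$ for some $\rho\in\mathcal A_-$. A finite search decides this. A further search over $\tau$ decides degeneracy in a finite product of cofibrant presheaves. This proves (C2).

Representables are cofibrant, by the Reedy factorization. Let $\partial a\subseteq a$ consist of the maps not in $\mathcal A_-$. This inclusion is a core cofibration with finitely generated domain. By uniqueness of normal forms, attaching the new nondegenerate cells degree by degree expresses any cofibration as an $\omega$-composite of pushouts of coproducts of the maps $\partial a\to a$. Conversely, these operations and retracts preserve the two decidability conditions.

Lemma 2.1 now gives (C1), and the first part of (C3) follows as well. The second part reduces by adjunction to pushout-products of boundary inclusions, where (C2) applies. ∎

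Write $QX\to X$ for the cofibrant replacement given by (C1). We often use one consequence of (C2): a pullback $X\times_ZY$ is cofibrant whenever $X$ and $Y$ are.

## 3. A continuous fibrant replacement

Replace each map $f$ in $S$ or $T$ by the cofibration part $f'$ of the factorization of $Qf$. The maps $Z\times f$ and $Z\times f'$ are connected by trivial fibrations, so this does not affect Theorem A(1). We may therefore assume that $S$ and $T$ consist of core cofibrations. If they already do, no replacement is needed.

Fix a factorization
$$1\sqcup1\xrightarrow{\ \partial=(e_0,e_1)\ }I\longrightarrow1$$
into a cofibration and a trivial fibration. Put $T^+=T\sqcup\{e_0,e_1\}$. Following Cisinski, define the **elementary maps** to be
$$s\mathbin\square\partial^{\square n}\quad(s\in S,\ n\ge0),\qquad c\mathbin\square t\quad(c\text{ a core cofibration},\ t\in T^+).$$
They are core cofibrations. A **naive fibration** is a map with the right lifting property against them. Call $K$ **fibrant** if $K\to1$ is a naive fibration.

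By (C3), lifting against the second family says that $t\pitchfork p$ is a trivial fibration for each $t\in T^+$. Consequently a naive fibration $p$ lifts against $c\mathbin\square e_k$ for *every* cofibration $c$. Moreover, $\partial\pitchfork p$ is again a naive fibration.

**Proposition 3.1.** *There are a continuous functor $R$ and a natural map $\eta_X:X\to RX$ such that $RX$ is fibrant and $\eta_X$ lifts against all naive fibrations. In particular, $\eta_X$ is a cofibration.*

This proposition is our only use of (W). Its proof occupies the rest of the section.

A *signature* consists of:

- a presheaf $\Sigma$ with a decidable subpresheaf $\Sigma^0$;
- presheaves $D_\sigma$ for the cells $\sigma$ of $\Sigma$, with maps $D_\alpha:D_{\sigma\alpha}\to D_\sigma$ functorial in $\alpha$;
- cells $r_\sigma\in D_\sigma(a)$ for $\sigma\in\Sigma^0(a)$, such that $D_\alpha(r_{\sigma\alpha})=(r_\sigma)\alpha$.

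Define a presheaf $\Phi K$ by
$$\Phi K(a)=\{(\sigma,f):\sigma\in\Sigma(a),\ f:D_\sigma\to K\},\qquad(\sigma,f)\alpha=(\sigma\alpha,fD_\alpha).$$
Let $\Phi^0K$ be the part where $\sigma\in\Sigma^0$. An *algebra* is a presheaf $K$ with a map $\varphi:\Phi K\to K$ that extends the evaluation map $(\sigma,f)\mapsto f(r_\sigma)$ on $\Phi^0K$.

**Lemma 3.2.** *There is a signature for which every algebra is fibrant and every inclusion $\Phi^0K\to\Phi K$ is a coproduct of elementary maps.*

*Proof.* For an elementary map $u:A\to B$, take $\Sigma=B$, $\Sigma^0=A$, $D_b=A$ and $r_b=b$. Then $\Phi^0K\to\Phi K$ is a coproduct of copies of $u$. An algebra structure extends every map $A\to K$ to $B$.

In setting (EZ), take the disjoint union of these signatures for the maps $s\mathbin\square\partial^{\square n}$ and $(\partial a\to a)\mathbin\square t$.

In setting (Dec), use these signatures for the maps $s\mathbin\square\partial^{\square n}$. For each $t:A\to B$ in $T^+$, add the signature
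$$\Sigma=\Omega\times B,\qquad D_{(N,b)}=(N\times B)\cup(a\times A)\subseteq a\times B.$$
Here $(N,b)$ belongs to $\Sigma^0(a)$ when $(\mathrm{id}_a,b)\in D_{(N,b)}$, and this cell is $r_{(N,b)}$.

For this signature, $\Phi^0K\to\Phi K$ is $c\mathbin\square t$. The codomain of $c$ is the presheaf of pairs $(N,f)$, and its domain consists of the pairs with $N$ maximal.

Finally, let $K$ be an algebra, let $U\subseteq V$ be decidable, and let $h:(U\times B)\cup(V\times A)\to K$. Then $h$ extends to $V\times B$ by
$$(v,b)\longmapsto\varphi\bigl((v^{-1}U,b),\ h\circ(v\times B)\bigr).\qquad∎$$

The next construction is a form of Swan's W-types with decidable reductions [Sw]. We also need its continuity.

**Lemma 3.3.** *For any signature, every presheaf $X$ has a free algebra $RX$, and the functor $R$ is continuous.*

*Proof.* By (W), there is a set of trees, sorted by the objects of $\mathcal A$, generated by two rules.

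- A cell $x\in X(a)$ gives a leaf $\langle x\rangle$ of sort $a$.
- A cell $\sigma\in\Sigma(a)\setminus\Sigma^0(a)$ and a sort-preserving function $f$ from the cells of $D_\sigma$ to trees give a tree $\langle\sigma,f\rangle$ of sort $a$.

Put $\varphi(\sigma,f)=\langle\sigma,f\rangle$ if $\sigma\notin\Sigma^0$, and $\varphi(\sigma,f)=f(r_\sigma)$ otherwise. Define, without recursion,
$$\langle x\rangle\alpha=\langle x\alpha\rangle,\qquad\langle\sigma,f\rangle\alpha=\varphi(\sigma\alpha,fD_\alpha).$$
Call a tree *good* if $f(d\beta)=f(d)\beta$ for all $d,\beta$ at each of its nodes $\langle\sigma,f\rangle$. Good trees are closed under the action.

If $f$ is natural and takes good values, then $\varphi(\sigma,f)\alpha=\varphi(\sigma\alpha,fD_\alpha)$. This holds by definition when $\sigma\notin\Sigma^0$, and by the condition on $r$ otherwise. It follows that the action is functorial on good trees. So they form an algebra $RX$, with $\eta(x)=\langle x\rangle$.

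*Freeness.* Let $K$ be an algebra and let $g:X\to K$. Define a partial function by recursion:
$$\bar g\langle x\rangle=g(x),\qquad\bar g\langle\sigma,f\rangle=\varphi_K(\sigma,\bar gf),$$
where the second value is defined when $\bar gf$ is total and natural.

We show by induction on a good tree $w$ that, for all $\alpha$, the value $\bar g(w\alpha)$ is defined and equals $\bar g(w)\alpha$. This is clear for leaves. For $w=\langle\sigma,f\rangle$, the induction hypothesis makes $\bar gf$ total and natural. Whether or not $\sigma\alpha\in\Sigma^0$, we then have
$$\bar g(w\alpha)=\varphi_K(\sigma\alpha,\bar gfD_\alpha)=\bar g(w)\alpha.$$
So $\bar g$ is a homomorphism extending $g$. It is unique, by induction.

*Continuity.* Let $X=\lim X_n$. We show by induction on $w_0$ that every compatible sequence $(w_n\in RX_n)$ starting with $w_0$ comes from a unique cell of $RX$.

The functor $R$ acts by relabelling leaves. So if $w_0$ is a leaf, all $w_n$ are leaves and the claim is clear. Otherwise $w_n=\langle\sigma,f_n\rangle$ with $\sigma$ independent of $n$. By induction, each sequence $(f_n(d))_n$ comes from a unique cell $f(d)$ of $RX$. Uniqueness makes $f$ natural, and $\langle\sigma,f\rangle$ is the unique cell required. ∎

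*Proof of Proposition 3.1.* Take the free algebra functor for the signature of Lemma 3.2. Only the lifting property remains to be proved.

By pullback, it suffices to take a naive fibration $p:K\to RX$ and extend a map $g:X\to K$ with $pg=\eta$ to a section of $p$. Lift $\Phi^0K\to\Phi K$ against $p$, with evaluation on top and $\varphi\circ\Phi p$ below. This makes $K$ an algebra and $p$ a homomorphism. Freeness gives $\bar g:RX\to K$ with $p\bar g=\mathrm{id}$. ∎

## 4. Weak equivalences

Call a cofibration **acyclic** if it lifts against all naive fibrations with fibrant codomain. Elementary maps and the maps $\eta_X$ are acyclic. Acyclic cofibrations are closed under composition and pushout.

A *homotopy* is a map $X\times I\to K$. If $X$ is cofibrant and $K$ is fibrant, homotopy is an equivalence relation $\sim$. It is reflexive, and from $f\sim g$ and $f\sim h$ we get $g\sim h$ by extending along $X\times(\partial\mathbin\square e_0)$.

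Call a map $f:X\to Y$ of cofibrant objects an *equivalence* if, for every fibrant $K$:

- every map $X\to K$ is homotopic to $gf$ for some $g:Y\to K$;
- $gf\sim g'f$ implies $g\sim g'$.

Equivalences satisfy two-out-of-three and are closed under retracts. Acyclic core cofibrations are equivalences, by lifting against $K\to1$ and $K^I\to K\times K$. Trivial fibrations between cofibrant objects are also equivalences, because lifting gives them a section that is a homotopy inverse.

Since $\eta$ is an equivalence on cofibrant objects, $f$ is an equivalence exactly when $Rf$ is a homotopy equivalence. So this notion has a set of witnesses.

Define $\mathcal W$ to consist of the maps $f$ for which $Qf$ is an equivalence. Between cofibrant objects, $\mathcal W$ consists of the equivalences.

**Lemma 4.1.**

*(a) The class $\mathcal W$ satisfies two-out-of-three and is closed under retracts. It contains all acyclic core cofibrations and all trivial fibrations.*

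*(b) A naive fibration in $\mathcal W$ with fibrant codomain is a trivial fibration.*

*Proof.* (a) Only the case of a trivial fibration $p:X\to Y$ remains. The object $QX\times_YQY$ is cofibrant, and both its projections are trivial fibrations. The map $Qp$ is a section of the first projection followed by the second, so it is an equivalence.

(b) Let $p:K\to L$ be such a map, and first assume that $K$ and $L$ are cofibrant. There is $g:L\to K$ with $gp\sim\mathrm{id}$. Since $pgp\sim p$, we also have $pg\sim\mathrm{id}$. Lifting this homotopy gives a section $s$ of $p$ with $s\sim g$. Hence there is a homotopy $H$ from $sp$ to $\mathrm{id}_K$.

Lift the map $(x,u,v)\mapsto pH(x,v)$ on $K\times I\times I$ through $p$, with prescribed values
$$spH(x,v)\ \text{ at }u=0,\qquad H(x,v)\ \text{ at }u=1,\qquad sp(x)\ \text{ at }v=0.$$
At $v=1$ we obtain a homotopy $H'$ from $sp$ to $\mathrm{id}_K$ *over $L$*.

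Now take a square $(x:U\to K,\ y:V\to L)$ from a cofibration $c$ to $p$. Lift $c\mathbin\square e_0$ against $p$ over the constant homotopy at $y$, using $sy$ on $V\times\{0\}$ and $H'(x\times I)$ on $U\times I$. The end at $1$ is a filler.

In general, the case just proved shows that $Q(K\times_LQL)\to QL$ is a trivial fibration. Given a square from a core cofibration $U\to V$ to $p$, lift $V$ to $QL$ and then $U$ to $Q(K\times_LQL)$. Solve the resulting problem and project to $K$. Then (C3) applies. ∎

For a map $g:K\to L$ of fibrant objects, consider the mapping path factorization
$$K\longrightarrow P(g)=K\times_LL^I\longrightarrow L.$$
The first map is a section of a trivial fibration. The second, evaluation at $1$, is a naive fibration. By Lemma 4.1, the second map is a trivial fibration if $g\in\mathcal W$.

Fix $X$. For an object $i:X\to Z$ of $X/\widehat{\mathcal A}$, put
$$FZ=Z\times_{RZ}P(Ri).\tag{2}$$
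Its cells are the triples $(z,\rho,h)$ in $Z\times RX\times(RZ)^I$ with $h(0)=Ri(\rho)$ and $h(1)=\eta z$. It lies under $X$ through $x\mapsto(ix,\eta x,\text{constant path})$. Thus $F$ is a continuous endofunctor of $X/\widehat{\mathcal A}$, with a natural projection $FZ\to Z$.

**Lemma 4.2.**

*(a) If $Ri\in\mathcal W$, then $FZ\to Z$ is a trivial fibration.*

*(b) If $i$ is a cofibration and $FZ\to Z$ has a section under $X$, then $i$ is acyclic.*

*Consequently, a cofibration $i$ with $Ri\in\mathcal W$ is acyclic. In particular, every core cofibration in $\mathcal W$ is acyclic.*

*Proof.* (a) The map is a pullback of $P(Ri)\to RZ$.

(b) The section gives a map $\rho:Z\to RX$ with $\rho i=\eta_X$. It also gives a homotopy $h$ from $Ri\circ\rho$ to $\eta_Z$ that is constant on $X$.

Take a square $(x:X\to K,\ y:Z\to L)$ to a naive fibration $p$ with $L$ fibrant. Extend $y$ to $\bar y:RZ\to L$. Lift $\eta_X$ against $p$ to obtain $\bar x:RX\to K$ with $\bar x\eta_X=x$ and $p\bar x=\bar y\circ Ri$.

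Then $\bar yh$ is a homotopy from $p\bar x\rho$ to $y$ that is constant on $X$. Lift it along $i\mathbin\square e_0$, starting at $\bar x\rho$ and keeping it constant on $X$. The end at $1$ is a filler.

For the consequence, lift $i$ against the trivial fibration in (a) to get the section in (b). ∎

The next lemma lets us handle objects that are not cofibrant.

**Lemma 4.3.** *Let $q:Z'\to Z$ be a map with $Z'$ cofibrant and $Z$ fibrant. Suppose that $q^*u\in\mathcal W$ for every elementary map $u:A\to B$ and every map $B\to Z$. Then $q^*i\in\mathcal W$ for every acyclic cofibration $i:X\to Z$.*

*Proof.* By (C2), the maps $q^*u$ and $q^*i$ are core cofibrations. By Lemma 4.2, each $q^*u$ is acyclic.

Take a square from $q^*i$ to a naive fibration $K\to L$ with $L$ fibrant, and put $M=K\times_LZ'$. Each $q^*u$ lifts against $M\to Z'$. By the adjunction $q^*\dashv\Pi_q$, the map $\Pi_qM\to Z$ is therefore a naive fibration. Its codomain is fibrant, so $i$ lifts against it. Transposing back solves the given square.

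Thus $q^*i$ is an acyclic core cofibration, and so it lies in $\mathcal W$. ∎

**Proposition 4.4.** *A cofibration is acyclic if and only if it lies in $\mathcal W$. Moreover, $f\in\mathcal W$ if and only if $Rf\in\mathcal W$.*

*Proof.* Let $i:X\to Z$ be acyclic, and first suppose that $Z$ is fibrant. Pullback along the trivial fibration $q:QZ\to Z$ preserves and reflects $\mathcal W$, by Lemma 4.1(a). So Lemma 4.3 applies and gives $i\in\mathcal W$.

For general $Z$, apply this to $\eta_Z$ and $\eta_Zi$, and use two-out-of-three. Since every $\eta_Z$ lies in $\mathcal W$, the second assertion follows. Lemma 4.2 then shows that every cofibration in $\mathcal W$ is acyclic. ∎

## 5. The factorization

Let $G$ be an endofunctor with a natural map $\varepsilon:G\to\mathrm{Id}$. A *coalgebra* is an object $Z$ with a section $\delta:Z\to GZ$ of $\varepsilon_Z$. The next construction is dual to Kelly's free algebra sequence [Ke].

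**Lemma 5.1.** *Suppose the category has equalizers and limits of towers, and $G$ is continuous. For every $Y$ there are a coalgebra $(C,\gamma)$ and a map $\pi_0:C\to Y$ with the following property. Given a coalgebra morphism $j:(C,\gamma)\to(Z,\delta)$ and a map $g_0:Z\to Y$ with $g_0j=\pi_0$, there is $g:Z\to C$ with $gj=\mathrm{id}$ and $\pi_0g=g_0$.*

*Proof.* We construct monomorphisms $m_n:Y_{n+1}\to GY_n$ and write $p_n=\varepsilon m_n:Y_{n+1}\to Y_n$. Put $Y_0=Y$, $Y_1=GY$ and $m_0=\mathrm{id}$. Let $m_{n+1}$ be the equalizer of
$$Gp_n,\ m_n\varepsilon:\ GY_{n+1}\rightrightarrows GY_n.$$
Then $Gp_n\circ m_{n+1}=m_np_{n+1}$.

Let $C$ be the limit of the tower $(Y_n,p_n)$, with projections $\pi_n$. Since $GC=\lim GY_n$, there is a unique $\gamma:C\to GC$ with
$$G\pi_n\circ\gamma=m_n\pi_{n+1}.$$
We have $\pi_n\varepsilon\gamma=p_n\pi_{n+1}=\pi_n$ for all $n$, so $\varepsilon\gamma=\mathrm{id}$.

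Given $(Z,\delta)$ and $g_0$, define maps $g_{n+1}:Z\to Y_{n+1}$ by
$$m_ng_{n+1}=Gg_n\circ\delta.$$
This is possible for $n=0$. If the equation holds for $n$, then $p_ng_{n+1}=g_n$, and hence
$$Gp_n\circ Gg_{n+1}\circ\delta=Gg_n\circ\delta=m_ng_{n+1}=m_n\varepsilon\circ Gg_{n+1}\circ\delta.$$
So $Gg_{n+1}\circ\delta$ factors through $m_{n+1}$, which defines $g_{n+2}$. The maps $g_n$ assemble to $g:Z\to C$.

Finally, if $g_nj=\pi_n$, then
$$m_ng_{n+1}j=Gg_n\circ Gj\circ\gamma=G\pi_n\circ\gamma=m_n\pi_{n+1}.$$
Since $m_n$ is monic, induction gives $gj=\mathrm{id}$. ∎

Define a **fibration** to be a map with the right lifting property against all acyclic cofibrations.

**Proposition 5.2.** *Every map $f:X\to Y$ factors functorially as an acyclic cofibration followed by a fibration.*

*Proof.* Work in $X/\widehat{\mathcal A}$. With $E$ from (C1) and $F$ from (2), put
$$GZ=E(X\to FZ),\qquad\varepsilon:GZ\to FZ\to Z.$$
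The functor $G$ is continuous because $E$ and $F$ are. It has two further properties.

(i) If $Z$ is a coalgebra, then $X\to Z$ is an acyclic cofibration. Indeed, it is a retract of the cofibration $X\to GZ$, and Lemma 4.2(b) applies.

(ii) If $X\to Z$ lies in $\mathcal W$, then $\varepsilon_Z$ is a trivial fibration. This follows from Proposition 4.4 and Lemma 4.2(a).

Apply Lemma 5.1 to the object $f:X\to Y$. We obtain a factorization $X\to C\xrightarrow{\pi_0}Y$, functorial in $f$. Its first map is an acyclic cofibration by (i).

Take a square from an acyclic cofibration $A\to B$ to $\pi_0$. Form the pushout $j:C\to Z=C\sqcup_AB$, with induced map $g_0:Z\to Y$. The composite $X\to C\to Z$ is acyclic, so it lies in $\mathcal W$. By (ii), the square
$$\begin{array}{ccc}C&\xrightarrow{\ Gj\circ\gamma\ }&GZ\\ {\scriptstyle j}\big\downarrow&&\big\downarrow{\scriptstyle\varepsilon}\\ Z&\xrightarrow{\ \ \mathrm{id}\ \ }&Z\end{array}$$
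has a filler $\delta$. This filler is a map under $X$. It makes $Z$ a coalgebra and $j$ a coalgebra morphism.

Lemma 5.1 now gives a retraction $g:Z\to C$ of $j$ over $Y$. Its restriction to $B$ solves the given square. ∎

A fibration in $\mathcal W$ is a trivial fibration. To see this, factor it by (C1). The first factor is acyclic by Proposition 4.4, so the retract argument applies. Conversely, trivial fibrations are fibrations in $\mathcal W$.

Together with (C1), Lemma 4.1(a) and Propositions 4.4 and 5.2, this proves all the model category axioms. Fibrations and trivial fibrations have sets of witnesses, namely the retractions of their respective factorizations.

Every fibration is naive, since elementary maps are acyclic. Every naive fibration with fibrant codomain is a fibration, by definition of acyclicity. This proves Theorem A(2).

## 6. The remaining parts of Theorem A

We use two standard facts about model categories. One is Ken Brown's lemma. The other says that the pushout of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence [Hi, Proposition 13.1.2]. Their proofs use finitely many factorizations and lifts, and are constructive.

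**Minimality.** The members of $S$ and the maps $QZ\times t$ are elementary. So $\mathcal W$ contains $S$ and all maps $Z\times t$.

Let $\mathcal W'$ be the weak equivalences of another model structure with the same cofibrations, and suppose that it contains these maps. The two structures have the same trivial fibrations. Each $Z\times e_k$ is a section of a trivial fibration, so it lies in $\mathcal W'$.

For a core cofibration $c:U\to V$ and $t\in T^+$, both $U\times t$ and $V\times t$ are therefore cofibrations in $\mathcal W'$. Pushout and two-out-of-three give $c\mathbin\square t\in\mathcal W'$. Likewise, if a core cofibration $u$ lies in $\mathcal W'$, then so do $u\sqcup u$ and $u\times I$, and hence so does $u\mathbin\square\partial$.

Thus all elementary maps lie in $\mathcal W'$, and the fibrations of the second structure are naive fibrations. Each $\eta_X$ lifts against them, so $\eta_X\in\mathcal W'$. If $f\in\mathcal W$, the mapping path factorization writes $Rf$ as a section of a trivial fibration followed by a trivial fibration. Hence $Rf$ and $f$ lie in $\mathcal W'$.

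**Left properness.** First let $A\to B$ be a core cofibration, let $A\to X$ lie in $\mathcal W$, and put $P=X\sqcup_AB$. We claim that $B\to P$ lies in $\mathcal W$.

Pull the whole square back along $QP\to P$. It remains a pushout. By (C2) its four objects are cofibrant, because $A$ and $B$ are cofibrant and $X\to P$ is monic. The pullback of $A\to B$ is still a cofibration. The standard fact above and two-out-of-three prove the claim.

Now let $X\to Z$ be any cofibration and let $X\to Y$ lie in $\mathcal W$. Put $Z'=QZ$ and $X'=X\times_ZZ'$. Then $X'\to Z'$ is a core cofibration, so by the claim both maps
$$Z'\to X\sqcup_{X'}Z',\qquad Z'\to Y\sqcup_{X'}Z'$$
lie in $\mathcal W$. Thus $X\sqcup_{X'}Z'\to Z$ is a weak equivalence between cofibrant objects of $X/\widehat{\mathcal A}$.

By Ken Brown's lemma, its pushout $Y\sqcup_{X'}Z'\to Y\sqcup_XZ$ lies in $\mathcal W$. Hence so does $Z'\to Y\sqcup_XZ$, and therefore so does $Z\to Y\sqcup_XZ$.

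**The cartesian property.** Assume $S=\emptyset$. The terminal object is cofibrant by (C2). By (C3), it remains to show that $i\mathbin\square c\in\mathcal W$ for an acyclic cofibration $i:X\to Y$ and a cofibration $c:U\to V$.

If $p$ is a naive fibration, so is $c\pitchfork p$, because $t\pitchfork(c\pitchfork p)\cong c\pitchfork(t\pitchfork p)$. If moreover $c$ is a core cofibration and $p$ has fibrant codomain, then $c\pitchfork p$ has fibrant codomain; apply the same observation to $\emptyset\to U$ and $\emptyset\to V$. By adjunction, $i\mathbin\square c$ is acyclic whenever $c$ is a core cofibration.

In general, pull $i\mathbin\square c$ back along the trivial fibration $QY\times QV\to Y\times V$. The result is $i'\mathbin\square c'$, where $i'$ and $c'$ are core cofibrations and $i'\in\mathcal W$. So $i\mathbin\square c\in\mathcal W$.

**Right properness.** Assume the hypotheses of Theorem A(5). After the replacement in §3, every $t:A\to B$ in $T^+$ has $B$ cofibrant and $B\to1$ a trivial fibration. Hence $\mathrm{id}_B$ is homotopic to a constant map.

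First let $p:K\to L$ be a fibration with $L$ fibrant, and let $w:X\to L$ lie in $\mathcal W$. We show that $p^*w\in\mathcal W$. Factor $w$ as an acyclic cofibration followed by a trivial fibration, and pull $p$ back along the latter. This reduces us to the case where $w$ is an acyclic cofibration. Replacing $K$ by $QK$, we may also assume that $K$ is cofibrant. It now suffices to check the hypothesis of Lemma 4.3 for $p$.

Take an elementary map $u=c\mathbin\square t$ with codomain $V\times B$, and a map $g:V\times B\to L$. There is a homotopy $H:V\times B\to L^I$ from $g$ to a map $g'$ that factors through $V$. Pulling the maps $e_k\pitchfork p$ back along $H$ gives trivial fibrations
$$g^*K\longleftarrow H^*(K^I)\longrightarrow g'^*K$$
over $V\times B$. So the pullback of $u$ to $g^*K$ lies in $\mathcal W$ exactly when its pullback to $g'^*K=(V\times_LK)\times B$ does. The latter is $c'\mathbin\square t$ for a core cofibration $c'$, so it is elementary. This proves that $p^*w\in\mathcal W$.

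The passage to an arbitrary base is Bousfield's argument [Bo, §9]. Given any fibration $p:K\to L$, factor $\eta_Lp$ as a weak equivalence $K\to\bar K$ followed by a fibration $\bar K\to RL$. By the case just proved and two-out-of-three, $K\to L\times_{RL}\bar K$ is a weak equivalence between fibrations over $L$.

For $X\to L$ in $\mathcal W$, consider
$$X\times_LK\longrightarrow X\times_{RL}\bar K\longrightarrow\bar K.$$
The first map lies in $\mathcal W$ by Ken Brown's lemma, and the second by the case just proved. Hence $X\times_LK\to K$ lies in $\mathcal W$. This completes the proof of Theorem A. ∎

## 7. Simplicial sets

Take $\mathcal A=\Delta$ in setting (EZ), and write $b_n:\partial\Delta^n\to\Delta^n$ for the boundary inclusions. We may take $I=J$.

### Comparison with Henry's theorem

Let $S=\emptyset$ and $T=\{\Delta^1\to\Delta^0\}$. Henry's model structure is cartesian, so minimality shows that $\mathcal W$ is contained in its weak equivalences.

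Conversely, each horn inclusion $h$ is a retract of $h\mathbin\square(\{k\}\to\Delta^1)$ for $k=0$ or $k=1$, by explicit formulas [GZ, IV.2]. So all anodyne maps are acyclic cofibrations in our sense. Every weak equivalence of [H1] is an anodyne map followed by a trivial fibration, so it lies in $\mathcal W$. The two model structures therefore coincide.

The same argument applies when $T$ consists of all horn inclusions, a case covered by Theorem B in CZF alone. For the fact that every Kan fibration is a fibration of this structure, we rely on [H1].

### Proof of Theorem B

We need two classical lemmas, and include their proofs to show that they are constructive. The first uses a pairing of simplices in the style of Moss [Mo].

**Lemma 7.1.** *For $0\le k<m$, the map $b_n\mathbin\square(\Lambda^m_k\to\Delta^m)$ is a finite composite of pushouts of horn inclusions. If $k>0$, all these horns are inner. If $k=0$ and $n\ge1$, each is either inner or a horn $\Lambda^r_0$ with $r\ge2$ whose edge $01$ is $(0,0)\to(0,1)$.*

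*Proof.* The missing nondegenerate simplices are the chains in $[n]\times[m]$ that meet every column $\{a\}\times[m]$ and every row $[n]\times\{l\}$ with $l\ne k$. If $(a,k+1)$ is the first vertex of such a chain in row $k+1$, call $a$ its *index*. Inserting or deleting $(a,k)$ pairs off the missing chains.

Attach the larger chain $y$ of each pair in order of increasing dimension and, within a dimension, decreasing index. Consider a face of $y$ obtained by deleting a vertex $v\ne(a,k)$, and suppose that it is one of the missing chains.

- If $v\ne(a,k+1)$, the face is the larger member of a pair of lower dimension.
- If $v=(a,k+1)$, the face has an index $a'>a$ and does not contain $(a',k)$. Its partner has the dimension of $y$ and a larger index.

In both cases the face has already been attached. So $y$ is attached along its horn at the vertex $(a,k)$. This vertex is never last, and it is first only if it is $(0,0)$. In that case $y$ has dimension at least $2$ when $n\ge1$, since it also meets column $1$. ∎

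Call an edge $f$ *invertible* if there are an edge $g$ and $2$-simplices exhibiting $gf\simeq\mathrm{id}$ and $fg\simeq\mathrm{id}$.

**Lemma 7.2 (Joyal [Jo]).** *Let $p:K\to L$ be an inner fibration of quasi-categories, and let $r\ge2$. A square from $\Lambda^r_0\to\Delta^r$ to $p$ has a filler if it sends the edge $01$ to an invertible edge of $K$.*

*Proof.* Let $q$ be a right fibration of quasi-categories, meaning that it lifts against $\Lambda^n_i\to\Delta^n$ for $0<i\le n$. It has two properties.

First, $q$ reflects invertibility. If $q(f)$ is invertible, lifting $\Lambda^2_2$-horns gives a right inverse $g$ of $f$ and a right inverse of $g$. Associativity, which comes from filling inner $3$-horns, makes $g$ a two-sided inverse of $f$.

Second, an invertible edge $e:q(x)\to y$ lifts to an edge starting at $x$. Lift an inverse $e'$ to an edge ending at $x$. This edge and $\mathrm{id}_x$ form a $\Lambda^2_2$-horn, which we fill over the simplex exhibiting $e'e\simeq\mathrm{id}$.

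The inclusion $\Lambda^r_0\to\Delta^r$ is the pushout-join of $\{0\}\to\Delta^1$ with $b_{r-2}$. So our problem is to lift an edge, with prescribed source, along
$$K_{/\Delta^{r-2}}\longrightarrow M=K_{/\partial\Delta^{r-2}}\times_{L_{/\partial\Delta^{r-2}}}L_{/\Delta^{r-2}}.$$
This map and $M\to K$ are right fibrations, because the pushout-join of $\Lambda^n_i\to\Delta^n$, for $0<i\le n$, with a boundary inclusion is an inner horn inclusion. The edge is invertible in $M$ by the first property, and it lifts by the second. ∎

Let $p$ be an inner fibration of quasi-categories that lifts against $e_0:\{0\}\to J$. We claim that $e_0\pitchfork p$ is a trivial fibration. We must lift $b_n\mathbin\square e_0$ against $p$, and the case $n=0$ is the hypothesis.

The simplicial set $J$ is built from $\{0\}$ by attaching, for $m=1,2,\dots$, the alternating $m$-simplex $0101\cdots$ along $\Lambda^m_0$. So for $n\ge1$, Lemma 7.1 builds $b_n\mathbin\square e_0$ from inner horns and from horns $\Lambda^r_0$ with $r\ge2$ whose first edge lies in $\{0\}\times J$. This copy of $J$ is contained in the domain, so the image of that edge is invertible. Lemma 7.2 proves the claim. By the symmetry of $J$, the map $e_1\pitchfork p$ is a trivial fibration too.

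The claim applies to $K\to1$ for every quasi-category $K$, because $e_0$ has a retraction.

Now let $T$ be as in Theorem B. If $K^B\to K^A$ is a trivial fibration for every $A\to B$ in $T$, then $K$ is a quasi-category, and so it is fibrant by the claim. The converse holds by definition.

The maps $b_n\mathbin\square t$ with $t\in T$ have finitely generated domains, since products of finitely generated simplicial sets are finitely generated. Apply Lemma 2.1 with this family to the maps $X\to1$. The result is a functor $R$ with all the properties in Proposition 3.1. So (W) is not needed.

Finally, let $T$ consist of the inner horn inclusions. By Lemma 7.1, the maps $t\pitchfork p$ for $t\in T$ are all trivial fibrations exactly when $p$ is an inner fibration. The claim and Theorem A(2) now identify the fibrant objects and the fibrations between them. ∎

## 8. Toposes and simplicial objects

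### Elementary toposes

An elementary topos with a natural numbers object has W-types [MP]. The one principle used above that it lacks is the definition of a sequence of *sets* by recursion. This occurs in Lemmas 2.1 and 5.1. Since power objects exist, it suffices to confine each recursion to subsets of one fixed set. Write $|Z|$ for the set of all cells of $Z$.

In Lemma 2.1, a new cell consists of a stage, an index $j$, a cell of $B_j$, a map $B_j\to Y$, and a family of earlier cells indexed by $|A_j|$. So all the stages lie in one W-type.

For the use of Lemma 5.1, call a functor $H$ *bounded* if there are a polynomial functor $P$ and injections $|HZ|\to P|Z|$, given uniformly in $Z$. Constant functors and $(-)^I$ are bounded. Boundedness passes to composites, finite products and subfunctors.

A cell of $RZ$ is determined by its image in $R1$ and the labels of its leaves. Likewise, a cell of $E(X\to Z)$ is determined by its image in $E(X\to1)$ and by a family of cells of $Z$ whose index set depends only on that image. So these functors are bounded, and hence so is $G$, say by $P$.

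Since $Y_{n+1}\subseteq GY_n$, all the sets $|Y_n|$ can be constructed as subsets of the set of well-founded $P$-trees with leaves in $|Y|$. Thus Theorems A and B hold in the topos.

### Proof of Corollary C

Pass to a universe in which $\mathcal E$ is small. Let $\mathcal S$ be the topos of sheaves on $\mathcal E$ for the topology of countable coproduct decompositions. The Yoneda functor $\mathcal E\to\mathcal S$ is fully faithful and preserves limits and countable coproducts.

Interpret the first part of Theorem B in $\mathcal S$. Its natural numbers object is $\coprod_{\mathbb N}1$. So internal simplicial sets are simplicial objects, and internal towers are ordinary towers. All the axioms are witnessed by functions, so the maps with global witnesses form a left proper model structure on $s\mathcal S$.

Its fibrant objects are those described in the corollary. Its trivial fibrations are the maps $X\to Y$ for which every map
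$$X_n\to X(\partial\Delta^n)\times_{Y(\partial\Delta^n)}Y_n$$
has a section. This is the definition used in [GHSS].

Both factorizations are built levelwise from countable limits and countable coproducts. This follows from (1), (2) and Lemma 5.1, since $J$ and the generating families are countable. The factorizations therefore preserve the full subcategory $s\mathcal E$.

Pushouts along cofibrations also preserve $s\mathcal E$. Levelwise they add a complemented subobject of an object of $\mathcal E$, and such a subobject lies in $\mathcal E$ because it is a pullback of $1\to1\sqcup1$.

So the model structure restricts to $s\mathcal E$. Its cofibrations agree with those of [GHSS] because its trivial fibrations do. ∎
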